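# The computational limits of minimax design under network interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much of the minimax precision of a network experiment can be attained in polynomial time. Let $R^*$ be the design-based minimax risk of a causal contrast on a given network of $n$ units, under arbitrary neighborhood interference. For bounded outcomes, an explicit polynomial-time strategy has risk $O\{(\sqrt n\,R^*)^{4/3}\}$ on every network. For both the direct and the total treatment effect, no polynomial-time design improves this guarantee by a power of $n$ unless $\mathsf{NP}=\mathsf{RP}$, whatever estimator is used. Thus, on networks with minimax risk $O(n^{-\gamma})$, the best efficiently attainable rate exponent is exactly $(4\gamma-2)_+/3$. Under a $q$th moment bound, the same results hold with $4/3$ replaced by $(4q-4)/(3q-4)$. The minimax risk itself can be approximated within a factor $O(\sqrt n)$, and approximating it within $n^{1/2-\varepsilon}$ is NP-hard. Under the randomized exponential time hypothesis, no polynomial-time design is even uniformly consistent over networks with $R^*\le n^{-1/2+\varepsilon}$. The proofs combine a minimax lower bound valid for every conflict graph with networks, built on a finite affine plane, in which every informative assignment encodes a solution of a clique problem.

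## 1. Introduction

An experimenter who knows the interference network chooses a randomization design and an estimator. The minimax risk is the smallest worst-case mean squared error that such a pair can achieve. Kandiros, Harshaw and Sävje (2026) and Karwa and Airoldi (2026) recently developed this benchmark and bounded it in terms of the potential outcomes that can be observed together. Their bounds match on several families of networks and differ by powers of $n$ on others.

The aim of this theory is to take a network and an estimand and return the optimal rate, together with an experiment that attains it. A design is a distribution on $2^n$ assignments, so the existence of a good design does not imply that anyone can draw from it. Kandiros, Harshaw and Sävje conjecture that sharper analyses of the minimax risk are computationally hard. This leaves open whether current designs can be substantially improved, and what the right benchmark is for designs that can be run.

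In this paper, we prove that the problem is hard and determine the exact exponent of the loss.

**Overview of the results.** Suppose that the relevant potential outcomes have a bounded $q$th moment, $2\le q\le\infty$, and put
$$
\kappa=\frac{4q-4}{3q-4},
$$
so that $\kappa=2$ for $q=2$ and $\kappa=4/3$ for bounded outcomes. On every network and for every contrast, a polynomial-time strategy has worst-case risk at most a universal constant times
$$
\min\{1,\ (\sqrt n\,R^*)^{\kappa}\} \tag{1}
$$
(Theorem 5.2). For the direct and total effects, and at every polynomial level of $R^*$, no polynomial-time design improves the exponent in (1) unless $\mathsf{NP}=\mathsf{RP}$ (Theorem 6.1). The table gives some of the resulting rates, up to factors $n^{\varepsilon}$.

| Minimax risk at most of order | Best efficient guarantee, $q=\infty$ | Best efficient guarantee, $q=2$ |
|---|---|---|
| $n^{-1}$ | $n^{-2/3}$ | $n^{-1}$ |
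| $n^{-3/4}$ | $n^{-1/3}$ | $n^{-1/2}$ |
| $n^{-1/2}$ | $1$ | $1$ |

The same arguments give four further results.

(i) *Evaluating the minimax risk.* It can be approximated within $O(\sqrt n)$ in polynomial time. Unless $\mathsf P=\mathsf{NP}$, no polynomial-time computable function of the network approximates it within $n^{1/2-\varepsilon}$.

(ii) *Sparse networks.* The hardness persists when the maximum degree $d$ is an arbitrarily small power of $n$. For the total effect, efficient designs cannot guarantee risk $d^{2-\varepsilon}/n$, even on networks where $d^{1+\varepsilon}/n$ is attainable. For the direct effect, the corresponding rates are $d^{1-\varepsilon}/n$ and $d^{1/2+\varepsilon}/n$.

(iii) *Consistency.* Under the randomized exponential time hypothesis, every efficient design is inconsistent along some sequence of networks that admit unbiased estimation with variance $n^{-1/2+\varepsilon}$ (Theorem 6.3).

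(iv) *Statistical consequences.* For bounded outcomes, the price of unbiasedness is always $O(\sqrt n)$. We also find the minimax rate of the total effect on all networks of bounded degeneracy, and answer a question of Karwa and Airoldi on complex contagion (Section 7).

Section 2 reviews earlier work and Section 3 fixes notation. Sections 4 and 5 establish (1), Section 6 gives the computational lower bounds, and Section 7 gives the further consequences. Proofs are in the appendices.

## 2. Related work

We use the exposure framework of Aronow and Samii (2017). Efficient designs in this framework include graph cluster randomization (Ugander et al., 2013) and the conflict graph design (Kandiros et al., 2024). On networks of maximum degree $d$, the latter has risk $O(d/n)$ for the direct effect and $O(d^2/n)$ for the total effect. For a given sampling design, Chen, Valiant and Valiant (2020) compute a nearly optimal linear estimator in polynomial time. Our hardness results concern the design and place no restriction on the estimator.

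The independence number of a graph is hard to approximate (Håstad, 1999; Zuckerman, 2007), and it appears in known minimax lower bounds. This does not settle the present problem, because large independent sets do not imply small risk. A balanced complete bipartite graph has independence number $n/2$, yet its direct effect has minimax risk of constant order.

**Comparison with Kandiros, Harshaw and Sävje.** These authors show that the minimax risk is a function of the conflict graph, and they improve the conflict graph design by deleting vertices. For the direct effect, they show that each of their upper and lower bounds is attained by some regular graphs. Theorem 6.1 establishes the kind of hardness they anticipate, for every moment class and with the optimal exponent.

At $q=2$, the guarantee (1) already follows from their critical-degree lower bound and their upper bound. For bounded outcomes, their local lower bound, as stated by Karwa and Airoldi, is $O(D/n^{3/2})$ on a $D$-regular conflict graph. Theorem 4.2 gives $\sqrt D/n$ there and covers arbitrary degree sequences, which is what the exponent $4/3$ requires.

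**Comparison with Karwa and Airoldi.** Their lower bounds perturb disjoint sets of potential outcomes, and Lemma 4.1 extends their all-estimator bound to overlapping sets. We take the division into frequently and rarely observed outcomes from their analysis of complex contagion on regular graphs. The design in Section 5 combines their ordered proposals with the conflict graph design and vertex deletion. The new part of that section is the comparison with $R^*$ on every network.

Several tools come from elsewhere. Signs of correlated Gaussians are used as in semidefinite rounding (Nesterov, 1998). Sampling along a random line is the two-point sampling of Chor and Goldreich (1989). Placing independent random structures on the lines of a finite geometry is a device from Ramsey theory (Dudek and Rödl, 2011; Mattheus and Verstraete, 2024). We derandomize it by limited independence, as in Alon, Babai and Itai (1986).

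## 3. Potential outcomes, conflict graphs, and efficient strategies

### 3.1 Contrasts under neighborhood interference

Let $G$ be a graph on $[n]$, and let $N_i^+$ be the closed neighborhood of unit $i$. The outcome of $i$ is an arbitrary function $Y_i$ of the restriction of $z\in\{0,1\}^n$ to $N_i^+$. A *contrast* specifies two distinct configurations $e_i^+,e_i^-\in\{0,1\}^{N_i^+}$ for each unit, and its estimand is
$$
\tau=\frac1n\sum_{i=1}^n\{Y_i(e_i^+)-Y_i(e_i^-)\}.
$$
For the direct treatment effect (DTE), $e_i^+$ treats only $i$. For the total treatment effect (TTE), also called the global average treatment effect, $e_i^+$ treats all of $N_i^+$. In both cases $e_i^-$ treats nobody.

Put $V=[n]\times\{+,-\}$ and $y_{(i,\pm)}=\pm Y_i(e_i^\pm)$, so that $\tau=n^{-1}\sum_{v\in V}y_v$. Let $O(z)\subseteq V$ index the outcomes observed under $z$. All other potential outcomes are ignored by our estimators and set to zero in our lower bounds.

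The *conflict graph* $H$ joins two elements of $V$ when their configurations disagree at some unit. Its maximum degree $\Delta$ satisfies $1\le\Delta<2n$. Each $O(z)$ is independent in $H$. Conversely, the configurations in an independent set agree wherever they overlap, so a single assignment reveals the whole set.

### 3.2 Minimax risks

Fix $q\in[2,\infty]$, and write
$$
\omega=\frac2q,\qquad s=\frac1{1-\omega}\in[1,\infty],\qquad \kappa=\frac{2-\omega}{3/2-\omega}.
$$
Thus $s$ is the Hölder conjugate of $q/2$. A table $y$ is *admissible* if $\|y\|_q\le(2n)^{1/q}$. For $q=\infty$ this means $|y_v|\le1$. For a design $P$, define
$$
R(P)=\inf_T\ \sup_{y\text{ admissible}}\mathbb E_P(T-\tau)^2,\qquad R^*=\inf_P R(P).
$$
Restricting to design-unbiased estimators gives $R^*_{\rm unb}\ge R^*$. Estimators may use auxiliary randomness of the design. By Rao–Blackwellization, this changes none of these risks.

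We also write $r(P)=n^2(2n)^{-\omega}R(P)$. This is the minimax risk under $P$ for estimating $\sum_v y_v$ over $\|y\|_q\le1$.

**Definition 3.1 (Efficient designs and strategies).** An *efficient design* is a randomized algorithm that receives a network and a contrast and outputs an assignment in expected polynomial time. We write $P_G$ for the law of its output. An *efficient strategy* also evaluates an estimator in polynomial time.

A lower bound on $R(P_G)$ applies to all estimators, including those that cannot be computed efficiently.

## 4. Minimax lower bounds from overlapping perturbation sets

We use priors driven by independent variables, each of which may influence many potential outcomes.

**Lemma 4.1 (Overlapping perturbations).** Let $\xi_1,\dots,\xi_J$ be independent, with mean zero and variance one, and let $B_1,\dots,B_J\subseteq V$. Suppose that $y_v$ is a function of $(\xi_j:v\in B_j)$ and that $\|y\|_q\le1$ almost surely. Put $\mu_j=\mathbb E[\xi_j\sum_v y_v]$. Then every design satisfies
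$$
r(P)\ge\sum_j\mu_j^2\,P\{O(Z)\cap B_j=\varnothing\}.
$$

For disjoint sets carrying independent signs, the lemma recovers the bound of Karwa and Airoldi,
$$
R(P)\ge n^{-2}\sum_j|B_j|^2\,P\{O(Z)\cap B_j=\varnothing\}. \tag{2}
$$
At least $n$ elements of $V$ are always missing, so singletons give
$$
R(P)\ge 1/n,\qquad\text{equivalently}\qquad r(P)\ge(2n)^{1-\omega}/2. \tag{3}
$$

**Theorem 4.2 (Lower bound from a bounded-degree subgraph).** Let $F$ be a spanning subgraph of $H$ with degrees $f_v\le k$, where $k\ge1$. For every design $P$, there is a set $W\subseteq V$ with $|W|\le2\sqrt k$ such that
$$
r(P)\ge\frac{\|(f_v)_{v\notin W}\|_s}{10\sqrt k}.
$$

The proof, in Appendix A, compares the probability of observing $v$ with $\sqrt k/f_v$. If that probability is larger, the whole neighborhood of $v$ is often missing, and we perturb all such neighborhoods at once. If it is smaller, we group $v$ with similar vertices into a block that is missing with probability at least one half.

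## 5. An efficient strategy for every network

Fix $U\subseteq V$, and let $d_v$ denote degrees in $H-U$. Order the vertices of $H-U$ by nonincreasing degree. Each vertex *proposes* independently with probability $\nu_v=1/\{2(d_v+1)\}$, and it is *selected* if it proposes and no earlier neighbor does. The selected set is independent, and the design uses an assignment that reveals it.

If $D_v$ is the set of earlier neighbors, then $v$ is selected with probability $\chi_v=\nu_v\prod_{h\in D_v}(1-\nu_h)$. Define
$$
\widehat\tau_U=\frac1n\sum_{v\text{ selected}}\frac{y_v}{\chi_v},\qquad
\Phi(U)=|U|^{2-\omega}+\|(d_v+1)_{v\notin U}\|_s .
$$

**Proposition 5.1 (Risk after deleting vertices).** The worst-case risk of $\widehat\tau_U$ is at most $6(2n)^\omega n^{-2}\Phi(U)$. The estimator is unbiased when $U=\varnothing$.

We choose $U$ greedily. For each $k=0,\dots,2n$, scan the edges of $H$ and keep an edge if both endpoints currently have fewer than $k$ kept edges. Call the resulting subgraph $F_k$, and let $U_k$ be its set of vertices of degree $k$. Use the set $U_k$ that minimizes $\Phi$, and put
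$$
\overline R=6(2n)^\omega n^{-2}\min_k\Phi(U_k).
$$
This strategy is efficient. Evaluating $\Phi$ only up to a factor of two changes only the constants below.

**Theorem 5.2 (Comparison with the minimax risk).** There is a universal constant $C$ such that, for every network, contrast and $q\in[2,\infty]$, this strategy has worst-case risk at most $\overline R$, and
$$
R^*\le\overline R\le C\min\bigl\{1,\ \sqrt\Delta\,R^*,\ (\sqrt n\,R^*)^\kappa\bigr\}.
$$

The proofs are in Appendix B. Since $\Delta<2n$, the number $\overline R$ approximates $R^*$ within $O(\sqrt n)$. If $G$ has maximum degree $d\ge1$, the factor is $O(\sqrt d)$ for the DTE and $O(d)$ for the TTE.

## 6. Computational lower bounds for the direct and total effects

### 6.1 The efficiently attainable rate

**Theorem 6.1 (Hardness of minimax design).** Fix $q\in[2,\infty]$, and let the estimand be either the DTE or the TTE. Consider either of the following settings, with $\varepsilon>0$ small enough that $a_n=o(b_n)$.

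(i) All networks are allowed, $\gamma\in[1/2,1]$, $(q,\gamma)\ne(2,1)$, and
$$
a_n=5n^{-\gamma},\qquad b_n=n^{-\kappa(\gamma-1/2)-\varepsilon}.
$$

(ii) The maximum degree is at most $d=n^\beta$, where $\beta\in(0,1/2]$ is fixed, and
$$
a_n=D^{1/2+\varepsilon}/n,\qquad b_n=D^{1-\varepsilon}/n.
$$
Here $D=d$ for the DTE and $D=d^2$ for the TTE.

In each setting, the following statements hold.

(a) It is NP-hard, under deterministic many-one reductions, to distinguish networks with $R^*_{\rm unb}\le a_n$ from networks with $R^*\ge b_n$.

(b) Unless $\mathsf{NP}=\mathsf{RP}$, no efficient design satisfies $R(P_G)<b_n$ on all sufficiently large networks with $R^*_{\rm unb}\le a_n$.

Taking $\gamma=1/2$ shows that neither minimax risk can be approximated within $n^{1/2-\varepsilon}$ unless $\mathsf P=\mathsf{NP}$. Setting (ii) shows that the degree exponents in Theorem 5.2 are also optimal.

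**Corollary 6.2 (The efficient rate exponent).** Assume $\mathsf{NP}\ne\mathsf{RP}$, and let $0<\gamma\le1$. For the DTE or the TTE, consider the exponents $\lambda$ for which some efficient strategy has risk $O(n^{-\lambda})$ uniformly over networks with $R^*\le5n^{-\gamma}$. The largest such exponent is $\kappa(\gamma-1/2)_+$.

Theorem 5.2 attains this exponent, and Theorem 6.1 excludes larger ones. For $\gamma<1/2$, use the smaller class with $\gamma=1/2$. For $(q,\gamma)=(2,1)$, use (3).

A stronger complexity assumption excludes consistency. The randomized exponential time hypothesis states that, for some $\delta>0$, no bounded-error randomized algorithm decides 3-SAT with $m$ clauses in time $O(2^{\delta m})$. This is equivalent to the formulation in terms of variables (Impagliazzo, Paturi and Zane, 2001).

**Theorem 6.3 (Inconsistency of efficient designs).** Assume the randomized exponential time hypothesis. For the DTE or the TTE, every $q\in[2,\infty]$, every $\varepsilon>0$ and every efficient design,
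$$
\limsup_{n\to\infty}\ \sup\bigl\{R(P_G): G\text{ has }n\text{ units},\ R^*_{\rm unb}\le n^{-1/2+\varepsilon}\bigr\}>0 .
$$

### 6.2 Networks whose informative assignments encode cliques

Both theorems follow from one construction. Its input is a $K$-partite graph $\Gamma$ with $M$ vertices and nonempty parts $\Gamma_1,\dots,\Gamma_K$. Deciding whether $\Gamma$ has a $K$-clique is NP-hard (Karp, 1972).

**Proposition 6.4 (Encoding a clique problem).** Fix $\eta\in(0,1)$ and either estimand. There are an integer $t$ and a deterministic polynomial-time algorithm, both depending only on $\eta$ and the estimand, with the following properties. Given $\Gamma$, the algorithm outputs a network with $N\ge M$ units and $2Kt$ disjoint blocks of relevant potential outcomes. Each block has size at least $N/(12Kt)$, and $12Kt\le N^\eta$. Moreover:

(i) If one assignment observes an element of every block, then $\Gamma$ has a $K$-clique.

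(ii) If $\Gamma$ has a $K$-clique, then some strategy estimates $\sum_v y_v$ without bias and with variance at most $N^{1/2+\eta}\|y\|_2^2$, for every $y$.

For the TTE, the network has maximum degree at most $N^{1/2+\eta}$.

The difficulty lies in (ii). A clique provides a single solution, whereas a precise experiment needs many assignments that together sample the population evenly. We place the units at the points of a finite affine plane and put a separately labelled copy of $\Gamma$ on every line. One clique then gives a feasible sample on every line, and a random line has nearly the precision of a simple random sample of size $\sqrt N$.

For (i), we show that a feasible sample meeting every block must contain points of all $K$ colors on a single line, where their labels form a clique. For the TTE, conflicts are created by additional units whose outcomes also enter the estimand. We sample those units along the lines through a point that has been removed from the plane. Appendix C gives the details.

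## 7. Further consequences for bounded outcomes

Throughout this section, $q=\infty$. The proofs are in Appendix D.

Karwa and Airoldi (2026, Section 8.1) give core–periphery networks on which $R^*_{\rm unb}/R^*$ has order $\sqrt n$. No network or contrast has a larger price.

**Corollary 7.1 (The largest price of unbiasedness).** Every network and contrast satisfy $R^*_{\rm unb}\le96\sqrt\Delta\,R^*\le96\sqrt{2n}\,R^*$.

The computational gap disappears on a broad class of networks with unbounded degrees.

**Proposition 7.2 (The TTE under bounded degeneracy).** Suppose that the edges of $G$ can be oriented with all out-degrees at most $h$, and put $w_i=|N_i^+|$. For the TTE,
$$
\frac{\sum_i w_i^2}{8(h+1)n^2}\le R^*\le R^*_{\rm unb}\le\frac{24\sum_i w_i^2}{n^2}.
$$
The strategy of Section 5 with $U=\varnothing$ satisfies the upper bound.

This determines the rate on all planar networks, and on all preferential attachment networks with a bounded number of edges per arrival.

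Two final results concern coarser exposure mappings. The complex-contagion contrast compares a treated unit's outcome when at least $\theta$ neighbors are treated with its outcome when fewer are treated. On $d$-regular graphs with $d\ge16\theta$ and $n\ge4\sqrt d$, Karwa and Airoldi (2026, Section 8.3) prove $R^*\ge c_\theta\sqrt d/n$. They leave open whether any regular family attains this order.

**Proposition 7.3 (Attainment of the contagion lower bound).** For each fixed $\theta\ge1$, there are $d$-regular graphs with $d\to\infty$ on which both minimax risks of this contrast have order $\sqrt d/n$.

In a bipartite experiment, each of $n$ outcome units responds to its *dose*, the number of its treatment neighbors that are treated. Pairwise conflicts then no longer describe the feasible samples, and the square-root guarantee fails.

**Proposition 7.4 (Hardness for dose contrasts).** For the bipartite contrast between doses $2$ and $1$, and every $\varepsilon\in(0,1)$, it is NP-hard to distinguish $R^*_{\rm unb}\le4/n$ from $R^*\ge n^{-\varepsilon}$.

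## 8. Discussion

Under neighborhood interference, the minimax risk and the risk that an efficient design can guarantee are different benchmarks, related by (1). As a guarantee over all networks with a given minimax rate, the exponent attained by conflict-resolution designs with vertex deletion is optimal. Better general-purpose guarantees must use additional structure, as in Proposition 7.2.

Our hardness results are worst-case statements, and they determine exponents rather than logarithmic factors. They do not imply that empirical networks are hard. They also use degrees that grow as a power of $n$. Whether the same approximation thresholds hold for large constant degrees remains open.

## References

Alon, N., Babai, L. and Itai, A. (1986). A fast and simple randomized parallel algorithm for the maximal independent set problem. *J. Algorithms* 7.

Aronow, P. M. and Samii, C. (2017). Estimating average causal effects under general interference, with application to a social network experiment. *Ann. Appl. Stat.* 11.

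Chen, J. Y., Valiant, G. and Valiant, P. (2020). Worst-case analysis for randomly collected data. *NeurIPS*.

Chor, B. and Goldreich, O. (1989). On the power of two-point based sampling. *J. Complexity* 5.

Dudek, A. and Rödl, V. (2011). On $K_s$-free subgraphs in $K_{s+k}$-free graphs and vertex Folkman numbers. *Combinatorica* 31.

Håstad, J. (1999). Clique is hard to approximate within $n^{1-\varepsilon}$. *Acta Math.* 182.

Impagliazzo, R., Paturi, R. and Zane, F. (2001). Which problems have strongly exponential complexity? *J. Comput. System Sci.* 63.

Kandiros, V., Harshaw, C. and Sävje, F. (2026). A design-based minimax theory for network experiments. arXiv:2608.04909.

Kandiros, V., Pipis, C., Daskalakis, C. and Harshaw, C. (2024). The conflict graph design: Estimating causal effects under arbitrary neighborhood interference. arXiv:2411.10908.

Karp, R. M. (1972). Reducibility among combinatorial problems. In *Complexity of Computer Computations*.

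Karwa, V. and Airoldi, E. (2026). Minimax designs and estimators for causal inference under network interference. arXiv:2611.08560.

Mattheus, S. and Verstraete, J. (2024). The asymptotics of $r(4,t)$. *Ann. of Math.* 199.

Nesterov, Y. (1998). Semidefinite relaxation and nonconvex quadratic optimization. *Optim. Methods Softw.* 9.

Schaefer, T. J. (1978). The complexity of satisfiability problems. *STOC*.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12.

Ugander, J., Karrer, B., Backstrom, L. and Kleinberg, J. (2013). Graph cluster randomization: Network exposure to multiple universes. *KDD*.

Zuckerman, D. (2007). Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. *Theory Comput.* 3.

## Appendix A. Supporting results for Section 4

**Proof of Lemma 4.1.** Draw $\xi$ independently of the design, and let $T$ have finite worst-case risk. Condition on the assignment $z$ and on any auxiliary randomness. If $O(z)\cap B_j=\varnothing$, then $T$ does not depend on $\xi_j$, so
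$$
\mathbb E_\xi\Bigl[\Bigl(T-\sum_v y_v\Bigr)\xi_j\Bigr]=-\mu_j .
$$
The $\xi_j$ are orthonormal. By Bessel's inequality, $\mathbb E_\xi(T-\sum_v y_v)^2$ is at least the sum of $\mu_j^2$ over these $j$. Average over the design, and bound the worst-case risk below by the prior-average risk. ∎

**Proof of Theorem 4.2.** Write $r=r(P)$, $\pi_v=P\{v\in O(Z)\}$ and $a_v=f_v/\sqrt k$. We bound the $\ell_s$ norm of $a$ on three parts of $V$.

*Vertices with $a_v<1$.* Here the norm is at most $(2n)^{1-\omega}\le2r$, by (3).

*Vertices with $a_v\ge1$ and $\pi_va_v>1/2$.* Let $x\ge0$ be supported on these vertices, with $\|x\|_{q/2}\le1$. Take independent standard Gaussians $(\xi_u)_{u\in V}$, write $u\sim v$ for adjacency in $F$, and set
$$
\sigma_v^2=\frac1k\sum_{u\sim v}x_u,\qquad
y_v=\sigma_v\operatorname{sign}\Bigl(\sum_{u\sim v}\sqrt{x_u}\,\xi_u\Bigr).
$$
The adjacency matrix of $F$, divided by $k$, has row and column sums at most one. It is therefore a contraction on $\ell_{q/2}$, and $\|y\|_q^2\le\|x\|_{q/2}\le1$.

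For $u\sim v$, Gaussian regression gives $\mathbb E[y_v\xi_u]=\sqrt{x_u/k}\;\mathbb E|\xi_u|$. Since $(\mathbb E|\xi_u|)^2\ge1/2$, we have $\mu_u^2\ge x_ua_u^2/2$. The variable $\xi_u$ affects only the $F$-neighbors of $u$, and all of them are missing whenever $u$ is observed. Lemma 4.1 gives
$$
r\ge\frac12\sum_u\pi_ux_ua_u^2\ge\frac14\sum_ux_ua_u .
$$
By duality, the norm of $a$ on this part is at most $4r$.

*Vertices with $a_v\ge1$ and $\pi_va_v\le1/2$.* For each $j\ge0$, divide the vertices of this part that satisfy $2^j\le a_v<2^{j+1}$ into blocks of size $2^j$. Fewer than $2^j$ vertices remain; put them in $W$. Only values with $2^j\le\sqrt k$ occur, so $|W|\le2\sqrt k$. In a block of size $2^j$, each $\pi_v$ is at most $2^{-j-1}$. Each block is therefore missing with probability at least $1/2$.

Let $\lambda_v$ be the size of the block containing $v$. Choose $x\ge0$, supported on the blocks, with $\|x\|_{q/2}\le1$ and $\sum_vx_v\lambda_v=\|\lambda\|_s$. Averaging within blocks preserves both properties, so we may take $x$ constant on each block. On block $B$, set $y_v=\sqrt{x_v}\,\xi_B$, with independent signs $\xi_B$, and set $y_v=0$ elsewhere. Then $\mu_B^2=\sum_{v\in B}x_v\lambda_v$, and Lemma 4.1 gives $r\ge\|\lambda\|_s/2$. Since $a_v\le2\lambda_v$, the norm of $a$ on the blocks is at most $4r$.

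Adding the three bounds gives $\|(a_v)_{v\notin W}\|_s\le10r$. ∎

## Appendix B. Supporting results for Section 5

**Proof of Proposition 5.1.** Earlier neighbors have degree at least $d_v$, so $\sum_{h\in D_v}\nu_h\le1/2$. Hence $1/\chi_v\le4(d_v+1)$.

Let $C_{uv}$ be the covariance of the selection indicators of $u\ne v$, divided by $\chi_u\chi_v$. For adjacent vertices, $C_{uv}=-1$. For nonadjacent vertices,
$$
0\le C_{uv}=\prod_{h\in D_u\cap D_v}(1-\nu_h)^{-1}-1\le2\sum_{h\in D_u\cap D_v}\nu_h .
$$
With adjacency taken in $H-U$, it follows that
$$
\operatorname{Var}(n\widehat\tau_U)\le\sum_v4(d_v+1)y_v^2+\sum_v\sum_{u\sim v}|y_uy_v|+2\sum_h\nu_h\Bigl(\sum_{v\sim h}|y_v|\Bigr)^2 .
$$
The second term is at most $\sum_vd_vy_v^2$. So is the third, by Cauchy–Schwarz and $2\nu_hd_h\le1$. Hölder's inequality now bounds the variance by $6\|(d_v+1)\|_s\|y\|_q^2$.

The squared bias of $n\widehat\tau_U$ is $(\sum_{v\in U}y_v)^2\le|U|^{2-\omega}\|y\|_q^2$. Finally, admissible tables satisfy $\|y\|_q^2\le(2n)^\omega$. ∎

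**Proof of Theorem 5.2.** Proposition 5.1 gives the risk bound and $R^*\le\overline R$. Since $U_0=V$, we also have $\overline R\le24$.

Fix a design $P$ and put $r=r(P)$. Define $m$ by $m^{3/2-\omega}=2r$, so that $m\ge1$ by (3). Take
$$
k=\min\{\Delta+1,\lceil100m\rceil\},
$$
and apply Theorem 4.2 to $F_k$, with degrees $f_v$ and exceptional set $W$.

An edge rejected by the greedy rule has an endpoint in $U_k$. Thus $H-U_k$ is a subgraph of $F_k$, and
$$
\|(d_v+1)_{v\notin U_k}\|_s\le(2n)^{1-\omega}+10r\sqrt k+k(2\sqrt k)^{1-\omega}.
$$
The last term is at most $2\sqrt k\,k^{1-\omega/2}$, and $k^{1-\omega/2}\le101m^{3/2-\omega}=202r$. By (3), the whole right-hand side is $O(r\sqrt k)$.

If $k=\Delta+1$, then $U_k$ is empty. Otherwise $k\ge100m$. In that case, if $U_k\setminus W$ is nonempty, Theorem 4.2 gives
$$
|U_k\setminus W|^{1-\omega}\le10r/\sqrt k\le m^{1-\omega}/2 .
$$
This forces $\omega<1$ and $|U_k\setminus W|\le m$. Hence $|U_k|\le m+2\sqrt k\le22m$, and $|U_k|^{2-\omega}=O(m^{2-\omega})=O(r\sqrt k)$.

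We have shown, with universal constants, that
$$
\Phi(U_k)=O\bigl(r\min\{\Delta,m\}^{1/2}\bigr)=O\bigl(\min\{\sqrt\Delta\,r,\ r^\kappa\}\bigr).
$$
Substitute $r=n^2(2n)^{-\omega}R(P)$, use $(2-\omega)(\kappa-1)=\kappa/2$, and take the infimum over $P$. ∎

## Appendix C. Supporting results for Section 6

### C.1 The affine plane

Let $p$ be prime. In this appendix, a *line* is one of the $p^2$ nonvertical lines of $\mathbb F_p^2$. Each point lies on $p$ lines. Two distinct points share exactly one line if their first coordinates differ, and none otherwise.

Let $\mathbf A$ be the line-by-point incidence matrix and $\mathbf J$ the all-ones matrix. Then $(\mathbf A-\mathbf J/p)^\top(\mathbf A-\mathbf J/p)=p\mathbf I-\mathbf S$, where $\mathbf S_{uv}$ indicates that $u$ and $v$ have the same first coordinate. Since $\mathbf S$ is positive semidefinite,
$$
\|\mathbf A-\mathbf J/p\|\le\sqrt p . \tag{4}
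$$

### C.2 Labelling the lines

Set
$$
c=\max\{4,\lceil3/\eta\rceil\},\qquad b=5c,\qquad t=16b^2 .
$$
Let $\Lambda$ be the least power of two that is at least $\max\{\Lambda_0,(2M+1)^2\}$, where $\Lambda_0$ is a sufficiently large constant depending only on $c$. Choose a prime $p\in[\Lambda^c,2\Lambda^c]$. Note that $2K\le2M\le\sqrt\Lambda$.

Choose $2Kt$ disjoint sets $X_{j,\sigma,i}\subseteq\mathbb F_p$, each of size $\lfloor p/(4Kt)\rfloor$, indexed by $j\in[K]$, $\sigma\in\{+,-\}$ and $i\in[t]$. The points of $X_{j,\sigma,i}\times\mathbb F_p$ form a *strip* and have *color* $j$. Let $L$ be the union of the strips, so that $p^2/4\le|L|\le p^2/2$.

A *flag* is a pair $(u,\ell)$ with $u\in L\cap\ell$. A labelling $g$ gives each flag either the null label $\bot$ or an *active* label $(a,\sigma)\in\Gamma_j\times\{+,-\}$, where $j$ is the color of $u$. We call these $2|\Gamma_j|$ active labels *available* at $u$.

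For an active label $\alpha$, define a line-by-point matrix $E_\alpha$. Its entry is $\mathbf 1\{g(u,\ell)=\alpha\}-1/\Lambda$ at each flag where $\alpha$ is available, and zero elsewhere.

Let $A,B\subseteq L$ be sets of $t$ points each, with $2t$ distinct first coordinates. Their *joining flags* are the flags $(u,\ell)$ and $(v,\ell)$, where $u\in A$, $v\in B$ and $\ell$ is the line through $u$ and $v$.

**Lemma C.1.** A labelling with the following properties can be found in deterministic polynomial time.

- **(L1)** Each label available at a point occurs on at least $p/(2\Lambda)$ of the flags at that point.
- **(L2)** Each active label satisfies $\operatorname{tr}\{(E_\alpha^\top E_\alpha)^{3c}\}\le p^{3c+3}$. In particular, $\|E_\alpha\|^2\le p^{1+1/c}\le2p\Lambda$.
- **(L3)** If all joining flags of a pair $A,B$ as above are active, then there are at most $2bt$ of them.

**Proof.** Label the flags randomly, giving each available label probability $1/\Lambda$. Assume only that the labels are $2bt$-wise independent. Expectations of polynomials of degree at most $6c$ in the label indicators are then the same as under full independence.

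The count in (L1) has mean $p/\Lambda$. By Hoeffding's inequality for the fully independent case, its central moment of order $6c$ is $O_c(p^{3c})$. Since $\Lambda^2\le\sqrt p$, Markov's inequality bounds the failure probability by $O_c\{(\Lambda^2/p)^{3c}\}=O_c(p^{-6})$. There are at most $p^3$ pairs of a point and a label.

For (L2), we use the matrix Bernstein inequality (Tropp, 2012, Theorem 1.6) in the following form. If an $m\times m$ matrix $E$ has independent centered entries bounded by one, and the entry variances sum to at most $v$ in each row and column, then
$$
\Pr\{\|E\|\ge x\}\le2m\exp\Bigl(-\frac{x^2/2}{v+x/3}\Bigr).
$$
Under full independence, take $m=p^2$, $v=p/\Lambda$ and $x=\sqrt p$. This gives $\Pr\{\|E_\alpha\|\ge\sqrt p\}\le2p^2e^{-3\Lambda/8}$. Also $\|E_\alpha\|\le p$ always, because absolute row and column sums are at most $p$. For large $\Lambda_0$, therefore,
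$$
\mathbb E\operatorname{tr}\{(E_\alpha^\top E_\alpha)^{3c}\}\le p^2\bigl(p^{3c}+2p^{6c+2}e^{-3\Lambda/8}\bigr)\le2p^{3c+2}.
$$
This expectation is unchanged under limited independence. Hence (L2) fails for some label with probability at most $4M/p$.

For (L3), each flag is active with probability at most $2M/\Lambda\le\Lambda^{-1/2}$. For each pair $A,B$ with more than $2bt$ joining flags, fix $2bt$ of them. These are all active with probability at most $\Lambda^{-bt}\le(2/p)^{5t}$. There are at most $p^{4t}$ pairs, so (L3) fails with probability at most $(32/p)^t$.

For large $\Lambda_0$, the three failure probabilities sum to less than one.

To find a good labelling, identify the flags with distinct elements of a field of characteristic two and size between $p^3$ and $2p^3$. Evaluate a uniformly random polynomial of degree less than $2bt$ at these elements. Use $\log_2\Lambda$ bits of each value to choose the label. This gives the required limited independence, with at most $(2p^3)^{2bt}$ possible labellings. Each of (L1)–(L3) can be checked in polynomial time, because $c$ and $t$ are constants. We enumerate the labellings and keep a good one. ∎

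### C.3 The two networks

Fix a labelling from Lemma C.1. Two labels are *consistent* if both are active and their vertices are equal or adjacent in $\Gamma$. They are *matched* if they are consistent and have opposite signs. In both networks, place a *cell* of $\Lambda$ units at each point of $L$.

*The DTE network.* Suppose that distinct points $u,v\in L$ lie on a line $\ell$, and that $g(u,\ell)$ and $g(v,\ell)$ are not consistent. Join every unit in the cell of $u$ to every unit in the cell of $v$. There are no other edges.

*The TTE network.* For each line $\ell$ and each unordered pair $\{\alpha,\alpha'\}$ of labels that are not matched, allowing $\alpha=\alpha'$, add one unit, called a *hub on $\ell$*. Join it to all units in the cells of the points $u\in L\cap\ell$ with $g(u,\ell)\in\{\alpha,\alpha'\}$. This gives at most $(2M+1)^2\le\Lambda$ hubs on each line. Add isolated hubs so that each line has exactly $\Lambda$. There are no other edges, so the network is bipartite and has maximum degree at most $p\Lambda$.

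In both networks, $p^2\le N\le3\Lambda p^2/2$, and hence $\Lambda\le N^{1/(2c)}$. The block $B_{j,\sigma,i}$ consists of the arm-$\sigma$ outcomes of all units in the cells of strip $(j,\sigma,i)$. Its size is at least $\Lambda p^2/(8Kt)\ge N/(12Kt)$.

For large $\Lambda_0$, we have $12Kt\le\Lambda\le N^\eta$. Also $p\Lambda\le N^{1/2+\eta}$ and $N\ge M$. It remains to prove parts (i) and (ii) of Proposition 6.4.

### C.4 An assignment meeting all blocks yields a clique

Both networks have the following property. Suppose that an assignment observes a $+$ outcome in the cell of $u$ and a $-$ outcome in the cell of $v\ne u$, and that $u,v$ lie on a line $\ell$. Then
$$
g(u,\ell)\text{ and }g(v,\ell)\text{ are consistent.} \tag{5}
$$
Otherwise, in the DTE network the second unit would have a treated neighbor. In the TTE network, a common hub would have to be both treated and untreated.

Now let an assignment meet every block. From each block, choose one point whose cell contains an observed outcome of that block. For color $j$, this gives a set $A_j$ of $t$ points from the $+$ strips and a set $A_j'$ of $t$ points from the $-$ strips. All chosen points have distinct first coordinates.

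Fix $j,j'$, and put $A=A_j$ and $B=A'_{j'}$. By (5), all their joining flags are active. Let $\lambda(u)$ count the joining flags at $u$. By (L3),
$$
\sum_{u\in A\cup B}\lambda(u)\le2bt .
$$
Some $u\in A$ has $\lambda(u)\le2b$, so some line $\ell$ contains at least $t/(2b)$ points of $B$. A point of $A\setminus\ell$ is joined to these points by distinct lines. Hence
$$
|A\setminus\ell|\le\frac{2bt}{t/(2b)}=\frac t4 .
$$
Each point of $B\setminus\ell$ then has at least $3t/4$ joining flags, so $|B\setminus\ell|\le8b/3\le t/4$.

Thus, for every $j,j'$, some line $\ell_{jj'}$ contains at least three quarters of both $A_j$ and $A'_{j'}$. Two lines that each contain three quarters of the same $t$-set share at least two points and therefore coincide. It follows that all the $\ell_{jj'}$ equal one line $\ell$.

For each $j$, choose a point of $A_j\cap\ell$ and a point of $A_j'\cap\ell$. Let $a_j,a_j'\in\Gamma_j$ be the vertices in their labels on $\ell$. By (5), $a_j$ and $a'_{j'}$ are equal or adjacent for all $j,j'$. The part $\Gamma_j$ contains no edges, so $a_j=a_j'$. Hence $a_1,\dots,a_K$ form a clique. This proves Proposition 6.4(i).

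### C.5 A clique yields a precise unbiased strategy

Let $a_1,\dots,a_K$ be a clique, with $a_j\in\Gamma_j$. For a line $\ell$ and a sign $\sigma$, define
$$
S^\sigma(\ell)=\{u\in L\cap\ell:\ g(u,\ell)=(a_j,\sigma),\text{ where }j\text{ is the color of }u\}.
$$

*The design.* Draw a uniform point $o\notin L$, and then a uniform line $\ell$ through $o$. All lines contain the same number of points outside $L$. Hence $\ell$ is uniform, and each fixed line contains $o$ with probability $1/p$.

For both signs $\sigma$, request the arm-$\sigma$ outcome of every unit in the cells of $S^\sigma(\ell)$. In the TTE network, make one further request on each line $\ell'\ne\ell$ through $o$. Choose it uniformly and independently from the $2\Lambda$ relevant outcomes of the hubs on $\ell'$.

These requests do not conflict. In the DTE network, the labels on $S^+(\ell)\cup S^-(\ell)$ are pairwise consistent, so the requested units are nonadjacent. In the TTE network, a point of $S^+(\ell)$ and a point of $S^-(\ell)$ have matched labels on their only common line, so their cells share no hub. Moreover, distinct lines through $o$ share no point of $L$. The closed neighborhood of a requested hub is therefore disjoint from that of every other requested unit. The design uses an assignment that reveals all requests.

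*The cells.* Fix $\sigma$. For $u\in L$, let $\tilde y_u$ be the sum of $y_{(i,\sigma)}$ over the cell of $u$. Let $m_u$ count the lines $\ell'$ with $u\in S^\sigma(\ell')$. Put $x_u=p^2\tilde y_u/m_u$ on $L$ and $x_u=0$ elsewhere. Then
$$
T^\sigma=\sum_{u\in S^\sigma(\ell)}x_u
$$
is unbiased for $\sum_u\tilde y_u$. By (L1) and Cauchy–Schwarz within cells, $\|x\|_2^2\le4p^2\Lambda^3\|y\|_2^2$.

Let $E=\sum_jE_{(a_j,\sigma)}$. The summands occupy disjoint columns, so (L2) gives $\|E\|^2\le2Kp\Lambda\le p\Lambda^2$. We have $T^\sigma=\{(\mathbf A/\Lambda+E)x\}_\ell$, and $(\mathbf Jx)_\ell$ does not depend on $\ell$. By (4),
$$
\operatorname{Var}(T^\sigma)\le p^{-2}\bigl\|\{\Lambda^{-1}(\mathbf A-\mathbf J/p)+E\}x\bigr\|_2^2\le16p\Lambda^5\|y\|_2^2 .
$$

*The hubs.* Let $w_{\ell'}$ be the sum of the $2\Lambda$ values $y_v$ belonging to hubs on $\ell'$. Let $W_{\ell'}$ be $2\Lambda$ times a uniformly chosen one of them. Then $\mathbb EW_{\ell'}=w_{\ell'}$ and
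$$
\|w\|_2^2\le\sum_{\ell'}\mathbb EW_{\ell'}^2\le2\Lambda\|y\|_2^2 .
$$
Each line receives a hub request with probability $(p-1)/p^2$. Therefore
$$
T^0=\frac{p^2}{p-1}\sum_{\ell'\ni o,\ \ell'\ne\ell}W_{\ell'}
$$
is unbiased for $\sum_{\ell'}w_{\ell'}$. Its expected conditional variance given $(o,\ell)$ is at most $4p\Lambda\|y\|_2^2$.

Its conditional mean is $p^2(p-1)^{-1}\{(\mathbf A^\top w)_o-w_\ell\}$. Since $o$ is uniform on at least half of the plane, (4) gives
$$
\operatorname{Var}\{(\mathbf A^\top w)_o\}\le\frac2{p^2}\|(\mathbf A-\mathbf J/p)^\top w\|_2^2\le\frac2p\|w\|_2^2 .
$$
Also $\mathbb Ew_\ell^2=\|w\|_2^2/p^2$. Hence $\operatorname{Var}(T^0)=O(p\Lambda\|y\|_2^2)$.

The estimator $T^++T^-$ for the DTE, or $T^++T^-+T^0$ for the TTE, is unbiased for $\sum_vy_v$. For large $\Lambda_0$, its variance is at most
$$
p\Lambda^6\|y\|_2^2\le N^{1/2+3/c}\|y\|_2^2\le N^{1/2+\eta}\|y\|_2^2 .
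$$
This completes the proof of Proposition 6.4. ∎

### C.6 Proofs of the hardness theorems

**Proof of Theorem 6.1.** Apply Proposition 6.4 with $\eta=\varepsilon/6$, and call the resulting network $G_0$. By adding isolated vertices to $\Gamma$, we may assume that $N$ exceeds any fixed constant. There are at most $N^\eta$ blocks, each of size at least $N^{1-\eta}$.

We build a network $G$ of polynomial size from copies of $G_0$ and isolated units. Call an assignment *successful* if it meets all blocks of at least one copy. We verify two facts in each setting.

- **(F1)** If $\Gamma$ has a $K$-clique, then $R^*_{\rm unb}\le a_n$.
- **(F2)** A design whose success probability is at most $1/2$ has $R(P)\ge b_n$.

*Setting (i).* Here $0<2-\omega-\gamma\le3/2-\omega$. Add isolated units to one copy of $G_0$, for a total of
$$
n=\bigl\lceil(2N^{3/2-\omega+\eta})^{1/(2-\omega-\gamma)}\bigr\rceil\ge N .
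$$
By Hölder's inequality, the restriction of an admissible table to $G_0$ has squared $\ell_2$ norm at most $2N^{1-\omega}n^\omega$. On the isolated units, independent fair coins and inverse-probability weighting estimate the sum with variance at most $2\|y\|_2^2\le4n$. If a clique exists, then
$$
n^2R^*_{\rm unb}\le2N^{3/2-\omega+\eta}n^\omega+4n\le5n^{2-\gamma},
$$
which is (F1).

Under the hypothesis of (F2), some block $B$ is missing with probability at least $N^{-\eta}/2$. Apply Lemma 4.1 with $y=\xi\,|B|^{-1/q}\mathbf 1_B$ for a single random sign $\xi$. This gives $r(P)\ge|B|^{2-\omega}N^{-\eta}/2$, and hence
$$
R(P)\ge\tfrac12(N/n)^{2-\omega}N^{-3\eta}.
$$
Our choice of $n$ gives $(N/n)^{3/2-\omega}\asymp n^{1/2-\gamma}N^{-\eta}$. Raising this to the power $\kappa\le2$ shows that $R(P)$ is at least a constant times $n^{-\kappa(\gamma-1/2)-5\eta}$. This proves (F2) for large $N$.

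*Setting (ii).* Put $d_0=N$ for the DTE and $d_0=N^{1/2+\eta}$ for the TTE. Let $n$ be the least multiple of $N$ with $n^\beta\ge d_0$, and take $n/N$ disjoint copies of $G_0$. Since $d_0^{1/\beta}\ge N$, we have $d_0\le d\le2d_0$. Thus the degree restriction holds, and $N\le D\le4N^{1+2\eta}$.

If a clique exists, independent strategies on the copies give $R^*_{\rm unb}\le2N^{1/2+\eta}/n$. This proves (F1) for large $N$. An unsuccessful assignment misses a block in every copy. Under the hypothesis of (F2), equation (2) therefore gives
$$
R(P)\ge\frac1{2n^2}\cdot\frac nN\,N^{2-2\eta}=\frac{N^{1-2\eta}}{2n}.
$$
This is at least a constant times $D^{1-4\eta}/n$, which proves (F2).

*Conclusion.* If $\Gamma$ has no $K$-clique, then no assignment is successful, by Proposition 6.4(i). In that case (F2) gives $R^*\ge b_n$. Together with (F1), this proves (a).

For (b), suppose that such an efficient design exists. Run it on $G$ and accept exactly when its assignment is successful. We never accept when there is no clique. When there is a clique, (F1) and (F2) imply that we accept with probability greater than $1/2$. Stopping after four times the bound on the expected running time leaves acceptance probability at least $1/4$. Repeating the test puts an NP-hard problem in $\mathsf{RP}$. ∎

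**Proof of Theorem 6.3.** Suppose that the supremum tends to zero for some efficient design. Fix $\eta\in(0,1)$ with $\eta<\varepsilon$, and take $G=G_0$. If $\Gamma$ has a $K$-clique, then $R^*_{\rm unb}\le2N^{-1/2+\eta}\le N^{-1/2+\varepsilon}$ for large $N$.

By (2), a design with success probability at most $1/2$ has risk at least $1/\{2(12Kt)^2\}$. For each fixed $K$ and all sufficiently large $M$, the preceding test therefore decides whether $\Gamma$ has a $K$-clique. Its running time is $O(M^a)$, where $a$ does not depend on $K$.

Given a 3-SAT formula with $m$ clauses, split the clauses into $K$ nearly equal groups. Let $\Gamma_j$ list the satisfying assignments to the variables of group $j$, rejecting at once if some list is empty. Join assignments from different groups when they agree on shared variables. Then $M\le K\,8^{\lceil m/K\rceil}$, and $K$-cliques correspond to satisfying assignments of the formula. For every fixed $K$, we can thus decide 3-SAT in randomized time $2^{O(am/K)}$. Taking $K$ large contradicts the hypothesis. ∎

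## Appendix D. Supporting results for Section 7

**Proof of Corollary 7.1.** Fix $P$ and put $r=r(P)$, so that $r\ge n$ by (3). Apply Theorem 4.2 with $F=H$ and $k=\Delta\le2n$. Then
$$
\sum_v(d_v+1)\le10r\sqrt\Delta+2\Delta^{3/2}+2n\le16r\sqrt\Delta .
$$
Apply Proposition 5.1 with $U=\varnothing$, and take the infimum over $P$. ∎

**Proof of Proposition 7.2.** The vertices $(i,+)$ and $(j,-)$ conflict exactly when $N_i^+\cap N_j^+\ne\varnothing$, and there are no other conflicts. Thus $H$ has at most $\sum_iw_i^2$ edges, and Proposition 5.1 gives the upper bound.

For the lower bound, choose nonempty sets $J_i\subseteq N_i^+$. Set $y_{(i,\sigma)}=\operatorname{sign}\sum_{j\in J_i}\xi_{j,\sigma}$, with independent standard Gaussians $\xi_{j,\sigma}$. If $z_j=0$, no outcome involving $\xi_{j,+}$ is observed. If $z_j=1$, the same holds for $\xi_{j,-}$. Lemma 4.1 gives, for $r=r(P)$,
$$
2r\ge\sum_j\beta_j^2,\qquad \beta_j=\sum_{i:\,j\in J_i}|J_i|^{-1/2}.
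$$

First take $J_i=N_i^+$. Since $\sqrt{w_j/w_i}+\sqrt{w_i/w_j}\ge2$, we have $\sum_j\beta_j\sqrt{w_j}\ge\sum_jw_j$. Cauchy–Schwarz then gives $\sum_jw_j\le2r$.

Next let $J_i$ consist of $i$ and its out-neighbors. If $j$ has in-degree $u_j$, then $\beta_j\ge(u_j+1)/\sqrt{h+1}$. Hence $\sum_j(u_j+1)^2\le2(h+1)r$.

Finally, $w_j^2\le2(u_j+1)^2+2hw_j$. Summing gives $\sum_jw_j^2\le8(h+1)r$. ∎

**Proof of Proposition 7.3.** Let $p$ be a large prime, and fix a set $\Sigma\subseteq\mathbb F_p$ of $(p+1)/2$ slopes. Place a clique of $\theta+1$ units at each point of $\mathbb F_p^2$. Join two cliques completely unless their points lie on a line with slope in $\Sigma$. The graph is regular, with $n=(\theta+1)p^2$ and $d=\theta+(\theta+1)(p^2-1)/2$.

Draw a uniform line $\ell$ with slope in $\Sigma$. Independently in each clique on $\ell$, toss a fair coin and treat either all units or one uniformly chosen unit. Treat nobody else. The first choice reveals the high exposures of the clique, and the second reveals one low exposure.

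Inverse-probability weighting within the clique at $u$ gives an estimate $W_u$ with $|W_u|\le2(\theta+1)$. Its mean $w_u$ is the sum of the unit contrasts in that clique. Each point lies on $\ell$ with probability $1/p$, so $T=p\sum_{u\in\ell}W_u$ is unbiased for $n\tau$.

The variance of $T$ given $\ell$ is $O_\theta(p^3)$. Since $\ell$ is uniform on at least half of the nonvertical lines, (4) bounds the variance of the conditional mean by $2p\|w\|_2^2=O_\theta(p^3)$. Thus $T/n$ has risk $O_\theta(\sqrt d/n)$, which matches the lower bound of Karwa and Airoldi. Independent experiments on disjoint copies give the same order for every multiple of this population size. ∎

**Proof of Proposition 7.4.** Given $m$ triples of Boolean variables, it is NP-hard to decide whether some assignment makes exactly one variable true in each triple (Schaefer, 1978). Let $n=m^{\lceil2/\varepsilon\rceil}$. Create one treatment unit for each variable and $n/m$ outcome units for each triple. Join each outcome unit to the three variables of its triple and to one private treatment unit.

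If a solution exists, assign the variables accordingly and assign the private units by independent fair coins. Each outcome unit then independently receives dose $1$ or $2$ with equal probability. Inverse-probability weighting is unbiased and has variance at most $4/n$.

Otherwise, every assignment gives some triple zero, two or three treated variables. One of the two target doses is then missing for all $n/m$ outcome units of that triple. The proof of (2) uses only the observed sets, so it applies here. It gives $R^*\ge m^{-2}\ge n^{-\varepsilon}$. ∎
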